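\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cxf}{\mathrm{cx}_F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Contractions of Hasse diagrams and\\ limit Frobenius complexity of Hibi rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a non-Gorenstein Hibi ring over a field of characteristic $p$, with
irrelevant maximal ideal $\mm$ and canonical ideal $\omega$.
Miyazaki proved that
$\lim_{p\to\infty}\cxf(R)=\dim(\bigoplus_{n\geq0}\omega^{(-n)}/\mm\omega^{(-n)})-1$,
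which answered a question of Page. We give a short and elementary proof of this
theorem. Generators of $\omega^{(-n)}$ give strongly connected contractions of a
Hasse diagram, and we read off both sides of the formula from one such
contraction with the largest number of vertices.
\end{abstract}

\section{Introduction}

Lyubeznik and Smith \cite{ls} introduced the graded ring $\FF(M)$ of Frobenius
operators on a module $M$ over a ring of prime characteristic $p$.
For the injective hull $E$ of the residue field of a local ring, $\FF(E)$ need
not be finitely generated over its degree $0$ part. Katzman, Schwede, Singh and
Zhang \cite{kssz} described $\FF(E)$ for normal rings in terms of the divisorial
powers $\omega^{(-n)}$ of the canonical ideal.
Enescu and Yao \cite{ey1} defined the Frobenius complexity $\cxf$, which measures
how many new generators $\FF(E)$ needs in each degree. They showed in \cite{ey2}
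that it tends to $m-1$ as $p\to\infty$ for the Segre product of polynomial rings
in $m$ and $n$ variables, where $m>n\geq2$.

These Segre products are Hibi rings. Page \cite{pag} proved that the limit is one
less than the analytic spread of $\omega^{(-1)}$ for every non-Gorenstein Hibi
ring such that $\omega^{(-1)}$ is generated in a single degree, and asked whether
the last hypothesis can be dropped \cite[Question 5.1]{pag}.
Miyazaki \cite[Theorem 8.5]{mf} showed that it can. His proof, the only one of the
general case that we know, indexes a family of polytopes by reduced zigzag
sequences in a poset and computes their dimensions by constructing affinely
independent points. It then finds, by a case distinction, a suitable projection
of a polytope of maximal dimension, counts lattice points in the projection, and
lifts the count one dimension at a time by estimates near the boundary.

Our aim is to give a simpler proof of Miyazaki's theorem, in full generality
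(Theorem \ref{thm:main}). We work with the Hasse diagram and contract the edges
on which a defining inequality of $\omega^{(-n)}$ is an equality.
The main step, Lemma \ref{lem:cycle}, is an inequality that holds for
\emph{every} directed cycle of a strongly connected contraction with the largest
number of vertices. A spanning tree containing all but one arc of such a cycle
gives coordinates in which the count can be made at once in all dimensions.
Zigzag sequences, the dimension formula, the case distinction and the lifting
argument are then not needed. We do not treat the other results of \cite{mf},
such as those on the fiber cone of $\omega$.

Several ingredients come from earlier work. Lemma \ref{lem:powers} is due to Page,
and Lemma \ref{lem:gen} is a graph-theoretic form of Miyazaki's criterion for
generators (\cite[Lemmas 3.2 and 3.3]{mo}, \cite[\S3]{mf}).
The idea that maximality forces a gap of at least $2$ appears, for a specially
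chosen chain, in \cite[Lemma 8.2]{mf}.
Counting by base $p$ digits goes back to \cite{ey2,pag}, and our choice of digits
and restriction to a face follow \cite[Lemmas 7.7 and 8.1]{mf}.
Describing faces of polyhedra like ours by partitions of the vertices of a digraph
is standard, see Joswig and Loho \cite{jl}. Weighted digraphs were applied to the
level property of Hibi rings by Haase, Kohl and Tsuchiya \cite{hkt}.
Apart from general commutative algebra, the only results that we use without
proof are Facts \ref{fact:hibi} and \ref{fact:kssz}.

The sections are arranged in the following way.
In \S\ref{sec:pre} we fix notation and list the monomials in $\omega^{(-n)}$.
In \S\ref{sec:gen} we characterize its generators, define an integer $d$, and
bound the analytic spread by $d+1$.
In \S\ref{sec:poly} we prove the cycle inequality and construct a $d$-dimensional
polytope. In \S\ref{sec:comp} we recall Frobenius complexity and reduce it to a
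count of monomials, which is carried out in \S\ref{sec:limit}.

\section{Posets and Hibi rings}\label{sec:pre}

Let $H$ be a finite distributive lattice and $P$ its poset of join-irreducible
elements, including the minimum $x_0$ of $H$. We call $P$ \emph{pure} if all its
maximal chains have the same length. Let $P^+$ be $P$ with a new maximum $\infty$
adjoined. The \emph{Hasse diagram} $D$ is the directed graph on $P^+$ with an edge
$(x,y)$ from $x$ to $y$ whenever $y$ covers $x$.

We regard $\RR^P$ as the space of maps $\nu\colon P^+\to\RR$ with $\nu(\infty)=0$.
For $\nu\in\ZZ^P$ we write $T^\nu=\prod_{x\in P}T_x^{\nu(x)}$, where the $T_x$ are
indeterminates. The \emph{Hibi ring} on $H$ over a field $\KK$ is
\[
R=\KK[T^{\chi_I}\mid I\text{ is a nonempty poset ideal of }P],
\]
where a poset ideal is a downward closed subset and $\chi_I$ is the indicator
function of $I$. The monomials $T^{\chi_I}$ generate the irrelevant maximal
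ideal $\mm$.

\begin{definition}
For an edge $a=(x,y)$, an integer $n$ and $\nu\in\RR^P$, the \emph{slack} of $a$ is
\[
s_a^n(\nu)=\nu(x)-\nu(y)+n.
\]
We put $Q_n=\{\nu\in\RR^P\mid s_a^n(\nu)\geq0\text{ for all edges }a\}$ and
$L_n=Q_n\cap\ZZ^P$.
\end{definition}

The slack is a linear function of the pair $(\nu,n)$. In particular $Q_n=nQ_1$
for $n\geq1$.

\begin{fact}[{\cite{hib}, \cite[p.~82]{sta}}]\label{fact:hibi}
$R=\bigoplus_{\nu\in L_0}\KK T^\nu$ is a normal Cohen--Macaulay domain, and the
ideal $\omega=\bigoplus_{\nu\in L_{-1}}\KK T^\nu$ is its canonical module.
The ring $R$ is Gorenstein if and only if $P$ is pure.
\end{fact}

For $n\geq0$ let $\omega^{(-n)}=R:\omega^n$, the colon being taken in the fraction
field. This is the $(-n)$-th power of $\omega$ in the group of divisorial ideals.

\begin{lemma}[{\cite[Corollary 3.1 and Proposition 3.2]{pag}}]\label{lem:powers}
For $n\geq1$,
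\[
\omega^{(-n)}=\bigoplus_{\nu\in L_n}\KK T^\nu=(\omega^{(-1)})^n.
\]
\end{lemma}

\begin{proof}
The module $R:\omega^n$ is spanned by Laurent monomials, and by linearity of the
slack it contains $T^\nu$ for $\nu\in L_n$.
Conversely, let $T^\nu\in R:\omega^n$ and let $a=(x,y)$ be an edge.
Take a linear extension of $P^+$ that lists first the elements $z<y$ other than
$x$, then $x$, then $y$. Let $\mu(z)$ be the number of elements listed after $z$.
Then $\mu\in L_{-1}$ and $\mu(x)-\mu(y)=1$. Hence $\nu+n\mu\in L_0$, which gives
$s_a^n(\nu)\geq0$. This proves the first equality. For the second, note that
$\nu\in L_n$ is the sum of the maps $\lfloor(\nu+i)/n\rfloor$, $0\leq i<n$, and
each of these lies in $L_1$.
\end{proof}

Thus the fiber cone
\[
\Phi=\bigoplus_{n\geq0}\omega^{(-n)}/\mm\omega^{(-n)}
\]
is a standard graded $\KK$-algebra, and $\dim\Phi$ is the analytic spread of
$\omega^{(-1)}$. We call $T^\nu$, $\nu\in L_n$, a \emph{generator} of
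$\omega^{(-n)}$ if $T^\nu\notin\mm\omega^{(-n)}$. The generators form a basis of
$\Phi_n$. Their number $h(n)$ does not depend on $\KK$, and for large $n$ it is a
polynomial in $n$ of degree $\dim\Phi-1$.

\section{Generators of $\omega^{(-n)}$ and contractions of the Hasse diagram}
\label{sec:gen}

In this section we count generators by means of the following graph.

\begin{definition}
Let $n\geq1$ and $\nu\in Q_n$. An edge $a$ is \emph{tight} if $s_a^n(\nu)=0$.
The \emph{blocks} of $\nu$ are the connected components of the undirected graph on
$P^+$ formed by the tight edges. The \emph{contraction} $\Gamma_n(\nu)$ is the
directed graph whose vertices are the blocks and which has, for each non-tight
edge $(x,y)$, an arc from the block of $x$ to the block of $y$.
Loops and parallel arcs are allowed.
\end{definition}

Clearly $\Gamma_n(\nu)=\Gamma_1(\nu/n)$. Recall that a directed graph is
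\emph{strongly connected} if each vertex can be reached from every other one, or
equivalently, if every nonempty proper set of vertices is entered by an arc.

\begin{lemma}\label{lem:gen}
Let $\nu\in L_n$, $n\geq1$. Then $T^\nu$ is a generator of $\omega^{(-n)}$ if and
only if $\Gamma_n(\nu)$ is strongly connected.
\end{lemma}

\begin{proof}
The nonempty poset ideals $I$ of $P$ are exactly the nonempty proper subsets of
$P^+$ that no edge enters. Subtracting $\chi_I$ from $\nu$ lowers by $1$ the slack
of the edges leaving $I$ and changes no other slack. So $\nu-\chi_I\in L_n$ if and
only if no tight edge leaves $I$, that is, $I$ is a union of blocks. Therefore
$T^\nu\in\mm\omega^{(-n)}$ if and only if some nonempty proper set of blocks is
entered by no arc.
\end{proof}

\begin{definition}\label{def:d}
Let $d+1$ be the largest number of blocks of a point $\nu\in Q_1$ such that
$\Gamma_1(\nu)$ is strongly connected.
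\end{definition}

Such points exist because $\omega^{(-1)}$ has a generator. The integer $d$ depends
only on $P$.

\begin{lemma}\label{lem:upper}
$\dim\Phi\leq d+1$.
\end{lemma}

\begin{proof}
Let $\nu\in Q_n$ with $\Gamma_n(\nu)$ strongly connected. We can go from any
element of $P^+$ to any other in at most $\#P$ steps, each of which follows an edge
forwards or a tight edge backwards. Each step increases $\nu$ by at most $n$.
Going from $\infty$ to $x$ and from $x$ to $\infty$, we get
\begin{equation}\label{eq:bound}
|\nu(x)|\leq n\,\#P\qquad\text{for all }x\in P.
\end{equation}
Moreover, $\nu$ is determined by its set of tight edges together with one value on
each of the at most $d$ blocks not containing $\infty$. There are finitely many
sets of edges, so $h(n)=O(n^d)$ by Lemma \ref{lem:gen}.
\end{proof}

\section{Convex polytope associated to a largest contraction}\label{sec:poly}

Fix $\nu_0\in Q_1$ such that $\Gamma=\Gamma_1(\nu_0)$ is strongly connected and has
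$d+1$ vertices. In this section, tight edges and blocks are those of $\nu_0$ unless
we say otherwise. Let $Z$ be the set of tight edges, and for $n\geq1$ put
\[
A_n=\{\nu\in\RR^P\mid s_a^n(\nu)=0\text{ for all }a\in Z\},\qquad
F_n=A_n\cap Q_n=nF_1.
\]
For $\nu\in F_n$, the graph $\Gamma_n(\nu)$ arises from $\Gamma$ by contracting some
arcs, so it is strongly connected. Hence $F_n$ is a polytope by \eqref{eq:bound},
and by Lemma \ref{lem:gen} each of its lattice points gives a generator of
$\omega^{(-n)}$.

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:cycle}
Let $b_1,\dots,b_m$ $(m\geq1)$ be the arcs of a directed cycle of $\Gamma$ without
repeated vertices. Then
\[
s^1_{b_1}(\nu)+\dots+s^1_{b_m}(\nu)\leq m-2\qquad\text{for all }\nu\in A_1.
\]
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_m$ be the blocks on the cycle. Write $b_i=(x_i,y_{i+1})$ with
$x_i,y_i\in B_i$ for $1\leq i\leq m$, where $y_{m+1}=y_1$. So the cycle enters $B_i$
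at $y_i$ and leaves it at $x_i$.

We claim that there is a directed path of tight edges, possibly of length $0$,
from $x_i$ to $y_i$. Let $U\subset B_i$ be the set of elements that can be reached
from $x_i$ by such paths, and suppose that $y_i\notin U$.
Consider the connected components of $B_i\setminus U$ with respect to tight edges,
and let $W$ be the one containing $y_i$. The sets $B_i$ and $U$ are connected, each
component is joined to $U$ by a tight edge, and no tight edge leaves $U$.
Therefore $B_i\setminus W$ is connected, some tight edge leaves $W$, and no tight
edge enters $W$.

Add a small $\varepsilon>0$ to $\nu_0$ on $W$, and subtract a constant so that the
value at $\infty$ is again $0$. Only the edges entering $W$ lose slack, so we obtain
a point $\nu_1\in Q_1$ whose tight edges are the edges of $Z$ that do not leave $W$.
Thus $B_i$ splits into the two blocks $W$ and $B_i\setminus W$ of $\nu_1$, and the
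other blocks are unchanged. In $\Gamma_1(\nu_1)$ there is an arc from $W$ to
$B_i\setminus W$, and the arcs of the cycle lead from $B_i\setminus W\ni x_i$ back to
$W\ni y_i$. Since $\Gamma$ is strongly connected, so is $\Gamma_1(\nu_1)$.
But it has $d+2$ vertices, contrary to Definition \ref{def:d}. This proves the claim.

Choose such a path for each $i$, and let $\ell$ be the sum of their lengths.
A point $\nu\in A_1$ increases by $1$ along each edge of $Z$, so
\[
\sum_{i=1}^m s^1_{b_i}(\nu)=m+\sum_{i=1}^m\bigl(\nu(x_i)-\nu(y_i)\bigr)=m-\ell.
\]
If $\ell=0$, then $b_1,\dots,b_m$ form a directed cycle in $D$, which is impossible.
If $\ell=1$, then one pair $(x_i,y_i)$ is a tight edge and $x_j=y_j$ for $j\neq i$.
The non-tight edges $b_1,\dots,b_m$ then form, in cyclic order, a second directed
path in $D$ from $x_i$ to $y_i$. This is impossible because $y_i$ covers $x_i$.
Hence $\ell\geq2$.
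\end{proof}

\begin{lemma}\label{lem:delta}
Suppose that $P$ is not pure. Then $d\geq2$, and there are edges $a_1,\dots,a_d$
such that the maps $\pi_n(\nu)=(s^n_{a_1}(\nu),\dots,s^n_{a_d}(\nu))$ and the polytope
$\Delta=\pi_1(F_1)\subset\RR_{\geq0}^d$ have the following properties.
\begin{enumerate}
\item[\rm(1)] $\pi_n$ maps $F_n\cap\ZZ^P$ bijectively onto $n\Delta\cap\ZZ^d$ for all
$n\geq1$.
\item[\rm(2)] $\Delta$ has an interior point in $\RR^d$.
\item[\rm(3)] Every point of $\Delta$ has a coordinate that is at most $1-1/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all edges were tight, every maximal chain of $P^+$ would have length
$-\nu_0(x_0)$ and $P$ would be pure. So $\Gamma$ has an arc. Being strongly connected,
it has a directed cycle $b_1,\dots,b_m$ without repeated vertices.
The slacks $s^1_{b_i}(\nu_0)$ are positive, so Lemma \ref{lem:cycle} gives
$3\leq m\leq d+1$. Put $a_i=b_i$ for $i<m$, and extend this path to a spanning tree
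$a_1,\dots,a_d$ of the undirected graph underlying $\Gamma$.

(1) The points of $A_n$ are the sums of $n\nu_0$ and a map that is constant on
blocks and vanishes at $\infty$. The differences of such a map along the edges of the
tree can be prescribed arbitrarily, and they determine it.
So $\pi_n\colon A_n\to\RR^d$ is an affine bijection. It maps $F_n$ onto $n\Delta$,
since $\pi_n(n\nu)=n\pi_1(\nu)$. The edges of $Z\cup\{a_1,\dots,a_d\}$ connect $P^+$
and $\nu(\infty)=0$, so $\nu\in A_n$ is integral if and only if $\pi_n(\nu)$ is.

(2) All edges outside $Z$ have positive slack at $\nu_0$. Hence $F_1$ contains a
neighborhood of $\nu_0$ in $A_1$.

(3) Since $s^1_{b_m}\geq0$ on $F_1$, Lemma \ref{lem:cycle} shows that the first $m-1$
coordinates of a point of $\Delta$ have sum at most $m-2$. One of them is therefore
at most $1-1/(m-1)\leq1-1/d$.
\end{proof}

\begin{example}
For the Segre product of polynomial rings in $m$ and $n$ variables, $m>n\geq2$, the
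graph $D$ consists of two paths from $x_0$ to $\infty$, of lengths $m$ and $n$.
A contraction is strongly connected only if one of the two paths is entirely tight.
This must be the short one, since $\nu(x_0)\geq-n$ on $Q_1$.
The number of blocks is largest when no other edge is tight. Thus $\Gamma$ is a
directed $m$-cycle, $d=m-1$, $\ell=n$, and
$\Delta=\{\xi\in\RR^{m-1}_{\geq0}\mid\sum_i\xi_i\leq m-n\}$.
\end{example}

\section{Frobenius complexity}\label{sec:comp}

In the rest of the paper $\KK$ has prime characteristic $p$.

\begin{definition}[\cite{ls,ey1}]
Let $S$ be a complete Noetherian local ring of characteristic $p$ and $E$ the
injective hull of its residue field. Let $\FF^e$ be the group of additive maps
$\varphi\colon E\to E$ with $\varphi(ru)=r^{p^e}\varphi(u)$ for $r\in S$ and $u\in E$.
Composition makes $\FF(E)=\bigoplus_{e\geq0}\FF^e$ a graded ring with $\FF^0=S$.
For $e\geq1$, let $c_e$ be the least number of generators of
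\[
\FF^e\Big/\sum_{0<j<e}\FF^j\FF^{e-j}
\]
as a two-sided $S$-module. The \emph{Frobenius complexity} of $S$ is
\[
\cxf(S)=\log_p\inf\{t>0\mid c_e=O(t^e)\text{ as }e\to\infty\},
\]
with the convention that $\cxf(S)=-\infty$ if $c_e=0$ for all large $e$.
We define $\cxf(R)=\cxf(\hat R)$, where $\hat R$ is the $\mm$-adic completion of $R$.
\end{definition}

\begin{fact}[{\cite[Theorem 3.3]{kssz}}]\label{fact:kssz}
If $S$ is moreover normal, with canonical ideal $\omega_S$, then $\FF(E)$ is
isomorphic as a graded ring to $\bigoplus_{e\geq0}\omega_S^{(1-p^e)}$ with the product
$u*v=uv^{p^j}$ for $u$ of degree $j$.
\end{fact}

Since $R$ is excellent and normal, $\hat R$ is normal. Its canonical ideal is
$\omega\hat R$, and $(\omega\hat R)^{(-n)}=\omega^{(-n)}\hat R$ by flatness.
From now on $c_e$ refers to $S=\hat R$.

\begin{lemma}\label{lem:ce}
For $e\geq1$, $c_e$ is the number of generators $T^\nu$ of $\omega^{(1-p^e)}$ for which
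there is no decomposition
\begin{equation}\label{eq:dec}
\nu=\nu'+p^j\nu'',\qquad 0<j<e,\quad \nu'\in L_{p^j-1},\quad \nu''\in L_{p^{e-j}-1}.
\end{equation}
In particular, $c_e\leq h(p^e-1)$.
\end{lemma}

\begin{proof}
We use Fact \ref{fact:kssz}. For $u$ of degree $e$ and $r\in\hat R$ we have
$u*r=r^{p^e}u$, so generation as a two-sided module is the same as generation as a
left module. By Lemma \ref{lem:powers} and additivity of the $p^j$-th power,
$\sum_{0<j<e}\FF^j\FF^{e-j}$ is the $\hat R$-submodule of $\omega^{(1-p^e)}\hat R$
generated by the monomials $T^\nu$ with $\nu$ as in \eqref{eq:dec}.
By Nakayama's lemma, $c_e$ is the codimension of the span of their images in
$\Phi_{p^e-1}$. Each image is either zero or a member of the basis of generators.
\end{proof}

\section{Limit Frobenius complexity of Hibi rings}\label{sec:limit}

It remains to produce many generators that have no decomposition \eqref{eq:dec}.

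\begin{lemma}\label{lem:lower}
Suppose that $P$ is not pure. There is a number $p_0$, depending only on $P$, such
that $c_e\geq\lfloor p/d\rfloor^{d(e-1)}$ for all $p\geq p_0$ and $e\geq1$.
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{lem:delta} and fix an interior point $\gamma$ of
$\Delta$. Call a base $p$ digit \emph{large} if it is at least $(1-1/d)p$.
There are $\lfloor p/d\rfloor$ large digits. Consider the
$\lfloor p/d\rfloor^{d(e-1)}$ points $\xi\in\ZZ^d$ with coordinates
\[
\xi_i=\lfloor p\gamma_i\rfloor p^{e-1}+\sum_{k=0}^{e-2}\xi_{ik}p^k,
\qquad\text{where all }\xi_{ik}\text{ are large digits}.
\]
In the maximum norm we have $\|\xi-p^e\gamma\|\leq p^{e-1}$, and hence
\[
\Bigl\|\frac{\xi}{p^e-1}-\gamma\Bigr\|
\leq\frac{p^{e-1}+\|\gamma\|}{p^e-1}\leq\frac{1+\|\gamma\|}{p-1}.
\]
So there is $p_0\geq d$, independent of $e$, such that all these points lie in
$(p^e-1)\Delta$ when $p\geq p_0$. By Lemma \ref{lem:delta}~(1), each of them is
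$\pi_{p^e-1}(\nu)$ for a lattice point $\nu$ of $F_{p^e-1}$, and $T^\nu$ is a generator
of $\omega^{(1-p^e)}$. By Lemma \ref{lem:ce}, it suffices to show that such a $\nu$ has
no decomposition \eqref{eq:dec}.

Suppose that it has one. For every edge $a$,
\[
s_a^{p^e-1}(\nu)=s_a^{p^j-1}(\nu')+p^j\,s_a^{p^{e-j}-1}(\nu''),
\]
and all three slacks are nonnegative integers. For $a\in Z$ the left side is $0$, so
$\nu'\in F_{p^j-1}$. Thus $\xi'=\pi_{p^j-1}(\nu')$ lies in $(p^j-1)\Delta$.
Taking $a=a_i$, we see that $\xi'_i\geq0$ and $\xi'_i\equiv\xi_i\pmod{p^j}$.
Therefore
\[
\xi'_i\geq\xi_{i,j-1}\,p^{j-1}\geq(1-1/d)p^j>(1-1/d)(p^j-1)
\]
for all $i$. This contradicts Lemma \ref{lem:delta}~(3).
\end{proof}

We can now prove Miyazaki's theorem \cite[Theorem 8.5]{mf}.

\begin{thm}\label{thm:main}
If the Hibi ring $R$ is not Gorenstein, then
\[
\lim_{p\to\infty}\cxf(R)
=\dim\Bigl(\bigoplus_{n\geq0}\omega^{(-n)}/\mm\omega^{(-n)}\Bigr)-1=d.
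\]
Here $H$ is fixed and $\KK$ is an arbitrary field of characteristic $p$.
\end{thm}

\begin{proof}
By Fact \ref{fact:hibi}, $P$ is not pure. For $p\geq p_0$, Lemmas \ref{lem:lower} and
\ref{lem:ce} give
\[
1\leq\lfloor p/d\rfloor^{d(e-1)}\leq c_e\leq h(p^e-1)=O\bigl(p^{(\dim\Phi-1)e}\bigr)
\qquad(e\to\infty).
\]
Together with Lemma \ref{lem:upper}, this shows that
\[
d\log_p\lfloor p/d\rfloor\leq\cxf(R)\leq\dim\Phi-1\leq d.
\]
The left side tends to $d$ as $p\to\infty$, and $\dim\Phi$ does not depend on $\KK$.
\end{proof}

\begin{thebibliography}{KSSZ}

\bibitem[EY1]{ey1}
F.~Enescu and Y.~Yao,
\emph{The Frobenius complexity of a local ring of prime characteristic},
J. Algebra 459 (2016), 133--156.

\bibitem[EY2]{ey2}
F.~Enescu and Y.~Yao,
\emph{On the Frobenius complexity of determinantal rings},
J. Pure Appl. Algebra 222 (2018), 414--432.

\bibitem[HKT]{hkt}
C.~Haase, F.~Kohl and A.~Tsuchiya,
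\emph{Levelness of order polytopes}, arXiv:1805.02967.

\bibitem[Hib]{hib}
T.~Hibi,
\emph{Distributive lattices, affine semigroup rings and algebras with
straightening laws}, in: Commutative Algebra and Combinatorics,
Adv. Stud. Pure Math. 11, North-Holland, 1987, 93--109.

\bibitem[JL]{jl}
M.~Joswig and G.~Loho,
\emph{Weighted digraphs and tropical cones}, arXiv:1503.04707.

\bibitem[KSSZ]{kssz}
M.~Katzman, K.~Schwede, A.~K.~Singh and W.~Zhang,
\emph{Rings of Frobenius operators},
Math. Proc. Cambridge Philos. Soc. 157 (2014), 151--167.

\bibitem[LS]{ls}
G.~Lyubeznik and K.~E.~Smith,
\emph{On the commutation of the test ideal with localization and completion},
Trans. Amer. Math. Soc. 353 (2001), 3149--3180.

\bibitem[Mi1]{mo}
M.~Miyazaki,
\emph{On the generators of the canonical module of a Hibi ring: a criterion of
level property and the degrees of generators}, arXiv:1606.04380.

\bibitem[Mi2]{mf}
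M.~Miyazaki,
\emph{Fiber cones, analytic spreads of the canonical and anticanonical ideals and
limit Frobenius complexity of Hibi rings},
J. Math. Soc. Japan 72 (2020), no.~3. Statement numbers refer to arXiv:1804.01046.

\bibitem[Pag]{pag}
J.~Page,
\emph{The Frobenius complexity of Hibi rings},
J. Pure Appl. Algebra 223 (2019); arXiv:1706.04992.

\bibitem[Sta]{sta}
R.~P.~Stanley,
\emph{Hilbert functions of graded algebras},
Adv. Math. 28 (1978), 57--83.

\end{thebibliography}

\end{document}
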